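\documentclass[aps,pra,10pt,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Beating and dephasing of the dipole compression mode\\ of a trapped 1D Bose gas at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the third conserved charge of the Lieb-Liniger model, we derive an exact equation of motion for the dipole compression mode in a harmonic trap. It gives a sum rule, valid for every particle number, coupling and temperature, which bounds the spectral weight lying away from $\omega_z$ and $3\omega_z$. At high temperature this bound excludes the hydrodynamic frequency $\sqrt7\omega_z$, however frequent the collisions are. We then obtain the shape of the two lines from generalized hydrodynamics. To first order in the degeneracy parameter, and for any coupling, both lines and the breathing line undergo the same relative shift, which is found in closed form. All three lie inside continuous bands and are Landau damped, with widths related by $\Gamma_3^2=3\Gamma_1^2+\frac32\Gamma_2^2$. At strong coupling the theory extends to all temperatures.
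\end{abstract}

\maketitle

\section{Introduction}

The uniform one-dimensional (1D) Bose gas with contact repulsion is integrable \cite{LL}, and it can undergo thousands of collisions per atom without thermalizing \cite{Kinoshita}. A trap breaks the conservation laws responsible for this behaviour. It is therefore not obvious whether the collective oscillations of a trapped gas at finite temperature obey ordinary hydrodynamics (HD), which has often been used to calculate their frequencies \cite{Menotti,Hu}.

De Rosi and Stringari \cite{DRS} proposed to decide the question with the dipole compression (DC) mode, excited by
\begin{equation}
F=\sum_{i=1}^N\left(z_i^3/3-z_i\langle z^2\rangle\right).
\end{equation}
At high temperature they found the single frequency $\sqrt7\omega_z$ if collisions maintain local equilibrium, and a beating of $\omega_z$ and $3\omega_z$ if the gas is ideal. Their sum rules cannot tell which case occurs at a given coupling, because the HD spectrum, together with its zero-frequency part, has the same three moments as the ideal one.

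The most complete study to date is that of Mauron, Kheruntsyan and De Rosi \cite{Mauron}. They solved numerically the equations of generalized hydrodynamics (GHD) \cite{CDY,Bertini,DY} and found two peaks which approach $\omega_z$ and $3\omega_z$, with no plateau at $\sqrt7\omega_z$. GHD and HD have also been compared in the uniform gas \cite{Euler26}. Dephasing in a harmonic trap has been seen in simulations of the Bose gas \cite{Caux,Bastianello} and of hard rods, where its rate is proportional to the density \cite{Cao}. We know of no microscopic derivation of the absence of the $\sqrt7\omega_z$ regime, and of no formula for the positions or widths of the two lines at finite coupling and temperature.

The present work supplies both. The gas is described by
\begin{equation}
H=\sum_{i}\left(\frac{p_i^2}{2m}+\frac{m\omega_z^2z_i^2}{2}\right)+g\sum_{i>j}\delta(z_i-z_j),
\end{equation}
with $g>0$. A large cloud is characterized by the two parameters
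\begin{equation}
\eta=\frac{N\hbar\omega_z}{k_BT},\qquad \alpha=\frac{g}{2\hbar}\sqrt{\frac{m}{k_BT}} .
\end{equation}
High temperature means $\eta\ll1$, and $\eta$ is then the fugacity to leading order. No restriction is placed on $\alpha$. From now on $\hbar=m=\omega_z=k_B=1$ and $\beta=1/T$.

Section \ref{sec:exact} derives the exact equation of motion of $F$ from the Schr\"odinger equation.

Section \ref{sec:sum} turns it into the sum rule \eqref{eq:sumrule} and evaluates the bound by the virial expansion. Neither of these two Sections uses GHD or a kinetic equation.

Section \ref{sec:ghd} takes GHD as its starting point and reduces the line shapes to the spectrum of one integral operator.

Section \ref{sec:lines} calculates the shifts and widths, Eqs.~\eqref{eq:centres}, \eqref{eq:widths} and \eqref{eq:lowT}.

Section \ref{sec:concl} summarizes the results and their limits.

\section{Exact equations for the dipole compression mode}
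\label{sec:exact}

The breathing mode is known to obey an exact equation whose only source is the contact \cite{PR,OPL}. For the DC mode one needs the cubic moments, as in the moment method of kinetic theory \cite{GO}. In a generic gas their hierarchy does not close. In the Calogero model it closes exactly \cite{Sarkar}. Here we show that in the Lieb-Liniger gas it closes up to two contact operators.

For a pair $i,j$ let $r=z_i-z_j$, $Z=(z_i+z_j)/2$, $k=(p_i-p_j)/2$ and $P=(p_i+p_j)/2$. Define
\begin{equation}
C_z=g\sum_{i>j}Z\,\delta(r),\qquad C_p=g\sum_{i>j}P\,\delta(r),
\end{equation}
and
\begin{equation}
\begin{aligned}
A_0&=\sum_i z_i^3, & A_2&=\sum_i p_iz_ip_i+2C_z,\\
A_1&=\sum_i z_ip_iz_i, & A_3&=\sum_i p_i^3+6C_p .
\end{aligned}
\end{equation}
The operator $A_2$ is twice the dipole moment of the kinetic plus interaction energy density, and $A_3$ is the third conserved charge of the uniform gas \cite{Davies}. Their Heisenberg equations are
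\begin{equation}
\label{eq:moments}
\begin{aligned}
\dot A_0&=3A_1,\\
\dot A_1&=2A_2-A_0-2C_z,\\
\dot A_2&=A_3-2A_1-2C_p,\\
\dot A_3&=-3A_2 .
\end{aligned}
\end{equation}

To derive them, let $H_0$ be the oscillator Hamiltonian acting away from the contact planes $r=0$. For a symmetric function $\psi$, smooth on each side of the planes,
\begin{equation}
\label{eq:jump}
H\psi=H_0\psi-\sum_{i>j}\delta(r)B\psi,
\end{equation}
where $B\psi=(2\partial_r-g)\psi|_{r=0^+}$. An eigenfunction of $H$ satisfies $B\psi=0$, and hence
\begin{equation}
\label{eq:B}
B(r^2\psi)=0,\quad B(rk\psi)=-ig\psi,\quad B(k^2\psi)=0 .
\end{equation}
The last relation follows from the Schr\"odinger equation, which expresses $k^2\psi$ through $r^2\psi$ and operators that do not involve $r$.

The contact terms in $A_2$ and $A_3$ cancel the delta function $-g\delta(r)\psi$ produced when $k^2$ acts on the cusp. Thus $A_n\psi$ is obtained by applying the one-body part of $A_n$ away from the planes. The contributions of the pair to these one-body parts are the Weyl-ordered forms of
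\begin{equation}
\begin{aligned}
A_0:&\quad 2Z^3+\tfrac32Zr^2,\\
A_1:&\quad 2Z^2P+\tfrac12r^2P+2Zrk,\\
A_2:&\quad 2ZP^2+2Zk^2+2Prk,\\
A_3:&\quad 2P^3+6Pk^2 .
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:B} only the terms containing $rk$ violate the boundary condition. We get $BA_0\psi=BA_3\psi=0$, $BA_1\psi=-2igZ\psi$ and $BA_2\psi=-2igP\psi$. Equation \eqref{eq:jump} then gives
\begin{equation}
i[H,A_n]\psi=i[H_0,A_n]\psi-i\sum_{i>j}\delta(r)BA_n\psi .
\end{equation}
Since $H_0$ is quadratic, the first term follows the classical rules $\dot z=p$, $\dot p=-z$. The second term gives the sources in Eq.~\eqref{eq:moments}.

Triple contacts add nothing. For $A_0$, $A_1$ and $A_2$ this is because the currents of mass, momentum and energy contain at most two-body terms. For $A_3$ it is the conservation of this charge in the uniform gas \cite{Davies}, since the trap enters only through the commutator with a smooth function.

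We now eliminate $A_1$, $A_2$ and $A_3$. With $D=d/dt$, the first three equations give
\begin{align}
A_2&=\tfrac16(D^2+3)A_0+C_z,\\
A_3&=\tfrac16D(D^2+7)A_0+DC_z+2C_p .\label{eq:A3}
\end{align}
We insert these in the fourth equation and use the Kohn theorem $(D^2+1)\sum_iz_i=0$. The result is
\begin{equation}
\label{eq:master}
(D^2+1)(D^2+9)F=-2(D^2+3)C_z-4DC_p ,
\end{equation}
an operator identity valid for every $N$ and $g$.

Both HD frequencies of Ref.~\cite{DRS} that differ from the ideal ones can be traced in these equations. Take the center of mass at rest. In the $T=0$ mean-field regime the variations satisfy $2C_z=A_2=-A_0$, and the first two equations give $\sqrt6$. In a classical ideal gas in local equilibrium the heat current vanishes, so that $A_3=0$ to linear order. Equation \eqref{eq:A3} without the contact terms then gives $\sqrt7$. This value therefore requires collisions to relax $A_3$, whereas the last of Eqs.~\eqref{eq:moments} contains no collision term.

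\section{Sum rule and absence of the collisional regime}
\label{sec:sum}

Let $q_n$ be the thermal probability of the eigenstate $n$, let $\omega_{mn}=E_m-E_n$, and set $c_{mn}=(q_n-q_m)/\omega_{mn}$, with $c_{mn}=\beta q_n$ for equal energies. The static susceptibility of a parity-odd operator $A$ is $\chi_A=\sum_{mn}c_{mn}|A_{mn}|^2$. We describe the DC spectrum by the even probability distribution
\begin{equation}
d\Lambda(\omega)=\frac1{\chi_F}\sum_{mn}c_{mn}|F_{mn}|^2\delta(\omega-\omega_{mn})\,d\omega .
\end{equation}
The linear response to the perturbation $-\lambda F\Theta(t)$ is
\begin{equation}
\delta\langle F\rangle=\lambda\chi_F[1-R(t)],\quad R(t)=\int\cos\omega t\,d\Lambda .
\end{equation}

The matrix elements of Eq.~\eqref{eq:master} read, with $\omega=\omega_{mn}$,
\begin{equation}
(\omega^2-1)(\omega^2-9)F_{mn}=2[(\omega^2-3)C_z-2i\omega C_p]_{mn}.
\end{equation}
We apply the Cauchy-Schwarz inequality to the right side, use $(\omega^2-3)^2+4\omega^2=(\omega^2-1)^2+8$, and sum with the positive weights $c_{mn}$. This gives
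\begin{equation}
\label{eq:sumrule}
\int\frac{(\omega^2-1)^2(\omega^2-9)^2}{(\omega^2-1)^2+8}\,d\Lambda\le4\epsilon,
\end{equation}
where
\begin{equation}
\epsilon=\frac{\chi_{C_z}+\chi_{C_p}}{\chi_F}
\end{equation}
is a purely static quantity.

Let $d(\omega)$ be the distance of $|\omega|$ from the nearer of $1$ and $3$. The integrand in Eq.~\eqref{eq:sumrule} is at least $9d^2$. Indeed, for $0\le\omega\le2$ we have $(\omega+1)(9-\omega^2)\ge9+3\omega$, while the denominator is at most $9+2\omega^2$, and $(9+3\omega)^2\ge9(9+2\omega^2)$. For $\omega\ge2$ the integrand is at least $25\cdot\frac9{17}d^2$. Hence
\begin{equation}
\label{eq:dist}
\int d(\omega)^2\,d\Lambda\le\frac{4\epsilon}{9}.
\end{equation}

Call $\Lambda_3$ the weight at $|\omega|>2$, and let $\Lambda_1=1-\Lambda_3$. Replacing each frequency by the nearer line changes $\cos\omega t$ by at most $d|t|$, so that
\begin{equation}
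\label{eq:beat}
|R(t)-\Lambda_1\cos t-\Lambda_3\cos3t|\le\tfrac23\sqrt\epsilon\,|t| .
\end{equation}
The weights are fixed by the $f$-sum rule,
\begin{equation}
\bar\omega^2\equiv\int\omega^2d\Lambda=\frac{N(\langle z^4\rangle-\langle z^2\rangle^2)}{\chi_F},
\end{equation}
because the triangle inequality in $L^2(\Lambda)$ gives
\begin{equation}
\label{eq:weight}
\big|\sqrt{1+8\Lambda_3}-\bar\omega\big|\le\tfrac23\sqrt\epsilon .
\end{equation}
Equations \eqref{eq:sumrule}--\eqref{eq:weight} hold for all $N$, $g$ and $T$.

We evaluate $\epsilon$ for a large cloud, $T\gg1$, by the virial expansion. Each connected cluster contributes to a susceptibility in proportion to the size of the cloud, so that $\epsilon$ depends only on $\eta$ and $\alpha$. To leading order $\chi_F=\frac23NT^2$ and $\bar\omega^2=3$.

The susceptibilities of $C_z$ and $C_p$ start with the two-body cluster, where the center of mass separates. It has partition function $T$, and it is classical, with $\langle Z^2\rangle=\langle P^2\rangle=T/2$. The relative motion has the phase shift $-\arctan(g/2k)$. By the Beth-Uhlenbeck formula \cite{BU}, the $g$-dependent part of its partition function is
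\begin{equation}
\frac1\pi\int_0^\infty\! dk\,\frac{2g\,e^{-\beta k^2}}{g^2+4k^2}=\frac{b(\alpha)}2,\quad b(\alpha)=e^{\alpha^2}{\rm erfc}\,\alpha .
\end{equation}
The susceptibility of $g\delta(r)$, multiplied by this partition function, is obtained by applying $Tg^2\partial_g^2$. Therefore
\begin{equation}
\chi_{C_z}=\chi_{C_p}=\eta^2\cdot T\cdot\frac T2\cdot\frac{T\alpha^2b''}{2}
\end{equation}
to leading order. With $N=\eta T$ we find
\begin{equation}
\label{eq:eps}
\epsilon=\tfrac34\,\eta\,\alpha^2b''(\alpha)+O(\eta^2).
\end{equation}
The representation $b=(2/\sqrt\pi)\int_0^\infty e^{-s^2-2\alpha s}ds$ and the inequality $x^2e^{-x}\le4/e^2$ show that $\alpha^2b''\le4/e^2$. The leading term of $\epsilon$ is thus below $0.41\,\eta$ for every coupling.

It follows that the weight at distance greater than $\delta$ from both lines is $O(\eta/\delta^2)$. In contrast, the HD spectrum has weight $3/7$ at $|\omega|=\sqrt7$ and $4/7$ at $\omega=0$. It gives $72/11$ on the left side of Eq.~\eqref{eq:sumrule}, and is excluded.

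This conclusion does not rest on collisions being rare. Each atom meets every other atom twice per period and is reflected with probability $g^2/(g^2+4k^2)$. The number of collisions per atom and period therefore diverges as $N\to\infty$ at fixed $\eta$ and $\alpha$, while $\epsilon$ stays fixed.

Equation \eqref{eq:weight} gives $\Lambda_1\to3/4$ and $\Lambda_3\to1/4$ as $\eta\to0$. The equal strengths found in Ref.~\cite{DRS} are the products $\omega\Lambda$. The amplitudes after a step are in the ratio $3:1$, which accounts for the dominance of the lower peak seen at high temperature in Ref.~\cite{Mauron}.

\section{Phase-space dynamics of the two lines}
\label{sec:ghd}

The sum rule locates the lines but does not give their shape. For this we use GHD \cite{CDY,Bertini,DY}, which describes the limit $N\to\infty$ at fixed $\eta$ and $\alpha$. The rapidity distribution $\rho(z,\theta)$ obeys
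\begin{gather}
\partial_t\rho+\partial_z(v\rho)-z\,\partial_\theta\rho=0,\label{eq:ghd}\\
v(\theta)=\theta+\int d\theta'\varphi(\theta-\theta')\rho(\theta')[v(\theta')-v(\theta)],\label{eq:v}
\end{gather}
with $\varphi(\theta)=2g/(g^2+\theta^2)$.

We write $\zeta=z+i\theta=re^{i\vartheta}$ and $I=r^2/2$. The integral in Eq.~\eqref{eq:v} is of small relative size $\kappa$ in two regimes:

(i) At high temperature and any $\alpha$ we have $\kappa=\eta$. The equilibrium distribution is $\rho_0=\eta e^{-\beta I}/2\pi$ to leading order.

(ii) At strong coupling and any temperature we have $\kappa=1/\gamma_0=n(0)/g$, where $n(0)$ is the central density. Here $\rho_0=[2\pi(e^{\beta(I-\mu)}+1)]^{-1}$.

Consider the observables $Q[h]=\int h\rho\,d^2\zeta$. Their static susceptibility \cite{DS} defines a scalar product of the functions $h$. In both regimes it reduces at lowest order to
\begin{equation}
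\langle h|h'\rangle=\int d^2\zeta\,\nu\,h^*h',\qquad \nu=-\frac{d\rho_0}{dI}>0 .
\end{equation}
The linearized evolution has the form $\frac d{dt}\delta Q[h]=\delta Q[\mathcal Lh]$. It preserves the exact scalar product, because this is the inverse of the second variation of the grand potential, and GHD conserves energy, particle number and entropy.

One iteration of Eq.~\eqref{eq:v} gives $\mathcal L=-\partial_\vartheta+\mathcal L_1+O(\kappa^2)$, where
\begin{equation}
\label{eq:L1}
\mathcal L_1h=\int d^2\zeta'\rho_0(\zeta')\,{\bf a}(\zeta-\zeta')\cdot[\nabla h(\zeta)-\nabla h(\zeta')]
\end{equation}
and ${\bf a}({\bf x})=-\delta(x_z)\varphi(x_\theta)\,(x_\theta,0)$. The unperturbed motion is a rigid rotation, so each angular harmonic $e^{i\ell\vartheta}$ is infinitely degenerate. The degeneracy is lifted by the average $\bar{\mathcal L}_1$ of $\mathcal L_1$ over rotations. Rotating frames were used for classical trapped particles in Ref.~\cite{Dong}.

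The delta function allows us to write ${\bf a}=-\delta(x_z)\varphi(|{\bf x}|)(x_\theta,-x_z)$, and the angular average of $\delta(x_z)$ is $1/\pi|{\bf x}|$. The averaged field is therefore $\bar{\bf a}=(\partial_\theta W,-\partial_zW)$ with $W'=-\varphi/\pi$, that is
\begin{equation}
W(|{\bf x}|)=\frac2\pi\arctan\frac{g}{|{\bf x}|}.
\end{equation}
The two-body phase shift thus acts as a pair potential in phase space. Integrating the second term of Eq.~\eqref{eq:L1} by parts, we obtain $\bar{\mathcal L}_1=-M\partial_\vartheta$, with the self-adjoint operator
\begin{equation}
\label{eq:M}
Mh=wh+W*(\nu h),\qquad w=\frac{d}{dI}(W*\rho_0).
\end{equation}
The star denotes convolution in the $\zeta$ plane.

The error of the averaging is controlled as follows. Let $u$ be a polynomial in the sector $\ell$, and set $h(t)=e^{-i\ell(1+M)t}u$. This function stays smooth and polynomially bounded for bounded $\kappa t$. Since $(\mathcal L_1-\bar{\mathcal L}_1)h$ has no component in the sector $\ell$, the equation
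\begin{equation}
(\partial_\vartheta-i\ell)h_1=(\mathcal L_1-\bar{\mathcal L}_1)h
\end{equation}
has a solution $h_1=O(\kappa)$. The sum $h+h_1$ then satisfies $\dot h=\mathcal Lh$ with a residual $O(\kappa^2)$. The evolution preserves the norm, so the error is $O(\kappa)$ up to times of order $1/\kappa$.

The DC operator is $F=Q[u_3+6u_1+{\rm c.c.}]/24$, with
\begin{equation}
u_1=\zeta\,(I-2\langle z^2\rangle),\qquad u_3=\zeta^3 .
\end{equation}
The oscillating part of the breathing operator is described by $u_2=\zeta^2$. On the same time scale the DC signal is
\begin{gather}
R(t)={\rm Re}\sum_{\ell=1,3}\Lambda_\ell\,e^{-i\ell t}\Phi_\ell(t)+O(\kappa),\label{eq:signal}\\
\Phi_\ell(t)=\frac{\langle u_\ell|e^{-i\ell Mt}|u_\ell\rangle}{\langle u_\ell|u_\ell\rangle},\quad
\frac{\Lambda_1}{\Lambda_3}=\frac{36\langle u_1|u_1\rangle}{\langle u_3|u_3\rangle}.\label{eq:Phi}
\end{gather}
The shape of line $\ell$ is the spectral distribution of $\ell(1+M)$ in the state $u_\ell$.

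The spectrum of $M$ can be found exactly. The function $W$ is a positive superposition of Gaussians,
\begin{equation}
\label{eq:mix}
W(r)=\!\int_0^\infty\!\! e^{-sr^2/2}d\sigma,\quad d\sigma=\frac{2\,{\rm Daw}(g\sqrt{s/2})}{\pi^{3/2}\,s}\,ds,
\end{equation}
where ${\rm Daw}(x)=e^{-x^2}\int_0^xe^{y^2}dy$. To check this, note that $-W'/r=2g/[\pi r(g^2+r^2)]$. As functions of $r^2/2$, the factors $1/r$ and $1/(g^2+r^2)$ are the Laplace transforms of $(2\pi s)^{-1/2}$ and $\frac12e^{-g^2s/2}$. Their convolution gives $s\,d\sigma/ds$.

In the sector $\ell\ge1$ the second term of $M$ has, with respect to the measure $dm=2\pi\nu\,dI$, the radial kernel
\begin{equation}
W_\ell(r,r')=\int d\sigma\,e^{-s(r^2+r'^2)/2}\,\mathcal I_\ell(srr').
\end{equation}
The modified Bessel function $\mathcal I_\ell$ has nonnegative Taylor coefficients. The kernel is therefore positive semidefinite, and $M\ge\inf w\equiv-\Delta$.

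Next, $\nu\zeta=-(\partial_z+i\partial_\theta)\rho_0$ implies $M\zeta=0$, which is the Kohn theorem. It can be written as
\begin{equation}
\label{eq:kohn}
-w(r)=\int dm'\,W_1(r,r')\,r'/r .
\end{equation}
We use $0\le\mathcal I_\ell\le\mathcal I_1$ and $2|u||u'|\le|u|^2r'/r+|u'|^2r/r'$, where $u'=u(r')$. These give
\begin{equation}
\iint dm\,dm'\,W_\ell\,u^*u'\le-\int dm\,w|u|^2,
\end{equation}
so that $M\le0$.

Finally, $W$ is bounded and $\nu$ is integrable, so the second term of $M$ is compact. By Weyl's theorem the spectrum contains the closure of the range of $w$, which is $[-\Delta,0]$ because $w\to0$ at infinity. The frequencies in the sector $\ell$ thus fill exactly the band
\begin{equation}
\label{eq:band}
\ell(1-\Delta)\le\omega\le\ell .
\end{equation}
No collective mode splits off from it. The lines lie inside a continuum of orbital frequencies, like the Landau-damped modes of a two-dimensional vortex \cite{Briggs}.

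\section{Shifts and widths}
\label{sec:lines}

We start from regime (i) and measure $\zeta$ in units of $\sqrt T$. Then $\nu=\eta e^{-I}/2\pi$ and $u_1=\zeta(I-2)$, and the argument of the Dawson function in Eq.~\eqref{eq:mix} becomes $\alpha\sqrt{2s}$. Equation \eqref{eq:Phi} gives $\Lambda_1/\Lambda_3=3$, in agreement with Sec.~\ref{sec:sum}.

All the convolutions follow from the Gaussian integral
\begin{multline}
\int\frac{d^2\zeta'}{2\pi}\,e^{-cI'-s|\zeta-\zeta'|^2/2}\,\zeta'^\ell\\
=\frac{s^\ell\zeta^\ell}{(c+s)^{\ell+1}}\exp\left(-\frac{cs}{c+s}I\right)
\end{multline}
and from its derivative with respect to $c$, both taken at $c=1$. With $y=s/(1+s)$ and $d\xi=y(1-y)^2d\sigma$, they give
\begin{equation}
\label{eq:Mu}
\begin{aligned}
w&=-\eta\int d\sigma\,y(1-y)\,e^{-yI},\\
Mu_1&=-\eta\,\zeta\int d\xi\,[(1+y)I-2]\,e^{-yI},\\
Mu_2&=-\eta\,\zeta^2\int d\xi\,e^{-yI},\\
Mu_3&=-\eta\,\zeta^3\int d\xi\,(1+y)\,e^{-yI}.
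\end{aligned}
\end{equation}
The scalar products now involve only $\int_0^\infty I^ne^{-SI}dI=n!/S^{n+1}$. The mean value of $M$ turns out to be the same in the three states, and equals $-\eta J$ with
\begin{equation}
J=\int\frac{d\xi}{(1+y)^3}=\int\frac{s\,d\sigma}{(1+2s)^3}.
\end{equation}

To evaluate $J$, note that $\int d\sigma/(1+2s)$ is the average of $W$ over the separation of two independent thermal points. Hence
\begin{equation}
\label{eq:avW}
\int\frac{d\sigma}{1+2s}=\int_0^\infty\! dr\,\frac r2e^{-r^2/4}\,\frac2\pi\arctan\frac{2\alpha}r=1-b,
\end{equation}
after an integration by parts. The measure $d\sigma$ depends only on $\alpha^2s$, so the operator $\mathcal E=\frac\alpha2\partial_\alpha$ acts on the integrand as $-s\partial_s$. Applying $\mathcal E-\mathcal E^2$ to $(1+2s)^{-1}$ gives $4s/(1+2s)^3$. The centers of the lines are therefore
\begin{equation}
\label{eq:centres}
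\omega_\ell=\ell\,[1-\eta J(\alpha)],\qquad \ell=1,2,3,
\end{equation}
to first order in $\eta$, with
\begin{equation}
\label{eq:J}
\begin{aligned}
J&=\frac{\alpha^2b''-\alpha b'}{16}\\
&=\frac{\alpha^4}4e^{\alpha^2}{\rm erfc}\,\alpha+\frac{\alpha(1-2\alpha^2)}{8\sqrt\pi}.
\end{aligned}
\end{equation}
The interaction slows down the beating and preserves the ratio $1:2:3$ of the three frequencies. The shift vanishes for the ideal and the Tonks-Girardeau gas, and $J(1)\simeq0.036$.

The band edge follows in the same way. Since $\Delta=-w(0)=\eta\int s\,d\sigma/(1+s)^2$, we apply $\mathcal E$ once to Eq.~\eqref{eq:avW} and rescale $s$ by 2:
\begin{equation}
\Delta=-\frac{\eta\,\alpha}{\sqrt2}\,b'(\sqrt2\alpha).
\end{equation}

It is instructive to compare Eq.~\eqref{eq:J} with the $m_3/m_1$ estimate of the breathing frequency, $\omega^2=4-\langle H_{int}\rangle/2\langle H_{trap}\rangle$ \cite{DRS}. The virial expansion gives $\langle H_{int}\rangle/\langle H_{trap}\rangle=-\eta\alpha b'$, so this estimate retains only the term $-\alpha b'/16$. It is correct at weak coupling, but gives one third of the shift at strong coupling. The missing term is proportional to the contact susceptibility found in Sec.~\ref{sec:sum}. At this order the contact fluctuations consist of two-body transitions with frequencies of order $T$ \cite{Nishida}, which contribute to $m_3$ but lie far outside the line.

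We turn to the root-mean-square widths $\Gamma_\ell$. With $S=1+y+y'$, Eqs.~\eqref{eq:Mu} give
\begin{equation}
\frac{\langle Mu_\ell|Mu_\ell\rangle}{\langle u_\ell|u_\ell\rangle}=\eta^2\iint d\xi\,d\xi'\left(\frac1{S^3}+n_\ell\frac{yy'}{S^4}\right),
\end{equation}
where $(n_1,n_2,n_3)=(3,0,1)$. We write $S=(1+y)(1+y')-yy'$ and expand in $yy'$. The first term of the series is $J^2$, the square of the mean, and the remainder is the variance:
\begin{equation}
\label{eq:widths}
\Gamma_\ell^2=\ell^2\eta^2\sum_{j\ge1}\frac{(j+1)(j+2)}2\left(1+\frac{n_\ell\,j}3\right)J_j^2 ,
\end{equation}
with $J_j=\int d\xi\,y^j(1+y)^{-j-3}$. The series converges geometrically, because $J_j\le2^{-j}J$. All its terms are positive, so each line has a nonzero width at every finite coupling. Since $n_1+2n_2=3n_3$, the widths satisfy
\begin{equation}
\label{eq:relation}
\Gamma_3^2=3\Gamma_1^2+\tfrac32\Gamma_2^2 ,
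\end{equation}
independently of $\alpha$.

For $\alpha\to0$ and $\alpha\to\infty$ we have ${\rm Daw}(x)\simeq x$ and $1/2x$, respectively. Then $d\xi\propto y^{a-1}(1-y)^{2-a}dy$, with $a=3/2$ and $a=1/2$. In the variable $2y/(1+y)$ the $J_j$ become beta integrals, and $J_j/J=2^{-j}(a)_j/(3)_j$, where $(a)_j$ is the rising factorial. The resulting values are listed in Table~\ref{tab}.

\begin{table}[t]
\caption{Shift, band width and line widths at high temperature, for weak and strong coupling.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\alpha\ll1$ & $\alpha\gg1$\\
\hline
$J$ & $\alpha/(8\sqrt\pi)$ & $3/(16\sqrt\pi\,\alpha)$\\
$\Delta/\eta$ & $\sqrt{2/\pi}\,\alpha$ & $1/(2\sqrt{2\pi}\,\alpha)$\\
$\Gamma_1/(\eta J)$ & 0.725 & 0.216\\
$\Gamma_2/(2\eta J)$ & 0.483 & 0.150\\
$\Gamma_3/(3\eta J)$ & 0.575 & 0.175
\end{tabular}
\end{ruledtabular}
\end{table}

The widths are visible in the envelope of the signal \eqref{eq:signal}, which starts as $|\Phi_\ell|^2=1-\Gamma_\ell^2t^2+\dots$. More generally, $|\Phi_\ell|^2$ is the average of $\cos(\omega-\omega')t$ over two frequencies drawn from the line. Using Eq.~\eqref{eq:band} and $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$, we get
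\begin{equation}
1-\Gamma_\ell^2t^2\le|\Phi_\ell|^2\le1-\frac{4}{\pi^2}\Gamma_\ell^2t^2,\quad \ell\Delta|t|\le\pi .
\end{equation}
The beating thus loses contrast over times of order $1/\eta J$, although no entropy is produced.

In regime (ii), Eqs.~\eqref{eq:M}--\eqref{eq:band} apply at every temperature, with $W\simeq1-2r/\pi g$. They take a simple form when $T/\mu\to0$ after $\gamma_0\to\infty$. The measure $dm$ then has unit mass and is concentrated on the Fermi circle $r_F=\sqrt{2N}=\pi n(0)$, where
\begin{equation}
\begin{aligned}
W_\ell(r_F,r_F)&=-\frac{2r_F}{\pi^2g}\int_0^{2\pi}\!\sin\frac\vartheta2\cos\ell\vartheta\,d\vartheta\\
&=\frac{8}{\pi\gamma_0(4\ell^2-1)} .
\end{aligned}
\end{equation}
By Eq.~\eqref{eq:kohn}, $w(r_F)=-W_1$. The functions $u_2$ and $u_3$ are constant across the thin thermal shell, so that $M\to W_\ell-W_1$. The function $u_1$ changes sign across the shell and has zero mean, so that $M\to-W_1$. The lines become sharp, at
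\begin{equation}
\label{eq:lowT}
\begin{gathered}
\omega_1=1-\frac{8}{3\pi\gamma_0},\qquad
\omega_2=2-\frac{64}{15\pi\gamma_0},\\
\omega_3=3-\frac{256}{35\pi\gamma_0}.
\end{gathered}
\end{equation}
The value of $\omega_2$ is the known zero-temperature result \cite{Zhang}, which provides a check of the method.

The variance of $I$ in the shell is $\pi^2T^2/3$, and Eq.~\eqref{eq:Phi} gives $\Lambda_1\simeq3\pi^2(T/\mu)^2$. The lower line therefore stays below the trap frequency and fades as $T^2$. Frequencies $\omega_1<\omega_z$ were observed numerically in Ref.~\cite{Mauron}.

\section{Conclusions}
\label{sec:concl}

The dipole compression operator of the trapped Lieb-Liniger gas obeys the exact equation \eqref{eq:master}. The ensuing sum rule holds for all particle numbers, couplings and temperatures. Evaluated by the virial expansion, it shows that a nondegenerate gas beats at $\omega_z$ and $3\omega_z$ at every coupling, even when the number of collisions per period diverges. An oscillation at $\sqrt7\omega_z$ in this regime would therefore reveal processes beyond the Lieb-Liniger model, such as transverse excitations or three-body forces, which relax the third conserved charge.

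The shapes of the lines were derived within Euler-scale GHD, to first order in $\eta$ or $1/\gamma_0$. At high temperature the common shift \eqref{eq:centres} and the relation \eqref{eq:relation} among the widths contain no adjustable parameter, and can be tested by exciting the dipole compression and breathing modes in the same cloud.

Some questions remain. We have not determined whether the envelopes tend to zero at infinite time, which would require excluding eigenvalues of $M$ embedded in the bands. Diffusive corrections at finite $N$ \cite{Bastianello} are not included in the line shapes. The degenerate gas at weak or intermediate coupling obeys the exact sum rule, but lies outside both expansions.

\end{document}
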